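# A Short Soundness Proof for Frege Systems in $AID$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of Arai's theorem that the bounded arithmetic $AID$ has a $\Sigma_0^b$ truth definition for boolean formulae and proves the soundness of every Frege system. Connectives are evaluated in an order read off from the squared lengths of subformulae. The evaluation is a single recursion, and its invariant at the last stage is the list of Tarski's conditions.

Buss proved that boolean formulae can be evaluated in $ALOGTIME$ [4], and that a Frege system has polynomial size proofs of its own partial consistency [5]. Clote [7] gave a theory for $ALOGTIME$ whose theorems translate into polynomial size Frege proofs. The first proof of the *soundness* of Frege systems in such a theory is due to Arai, who introduced $AID$ for this purpose. This result, Theorem 4.1 of [1], is our subject. We prove the following.

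1. (*cf.* Theorem 4.1.) There is a $\Sigma_0^b$ truth definition for boolean formulae, of unrestricted depth, for which $AID$ proves Tarski's conditions.

2. (*cf.* Theorem 5.1.) For every Frege system $\mathcal F$, $AID$ proves the reflection principles $RFN(\mathcal F)$ and $RFN(PLOF\text{-}\mathcal F)$. Here PLOF is postfix notation with longer operands first.

No comprehension axiom is added to $AID$, and no lemma of [1] or theorem on formula evaluation is assumed. The translation of $AID$-proofs into Frege proofs (Theorem 6.1 of [1]) is a separate result, which we neither use nor reprove.

Arai formalizes the algorithm of [5]. A formula is put into PLOF form and split repeatedly at breakpoints selected by overlapping intervals. Later proofs, by Pitt [14] for $T_1$ and by Cook and Nguyen [8] for $VNC^1$, use the simpler pebbling game of [6]. In both approaches the evaluation of a formula is organized differently from the evaluations of its operands. A further argument must compare these evaluations to obtain Tarski's conditions. Ganardi and Lohrey [10] derive the $ALOGTIME$ bound from tree balancing in $TC^0$, but do not treat its provability.

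Our proof needs no such comparison, no rewriting of the formula and no least common ancestors. Regard each connective as a gate which is either *open* or *closed*. An open gate computes its boolean function, and all closed gates output one and the same bit $b$. We open the gates in logarithmically many stages, keeping the value of every subformula as a function of $b$. A gate is open at stage $k$ if its squared length and that of one of its operands have the same quotient by $2^k$. The squaring ensures that when a gate opens, its shorter operand has already been evaluated. So each subformula has at most one new gate to take into account at each stage.

Several ingredients are old. Evaluation by unary functions goes back to Brent [2] and to the tree contraction of Miller and Reif [12]. Our closed gates are essentially the critical vertices of Gazit, Miller and Teng [11], with size replaced by squared size. Defining a decomposition of logarithmic depth, and the paths in it, from the ancestor relation is an idea found in [9] and [10]. What is new, as far as we know, is the use of squared lengths together with the invariant of Lemma 4.3.

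The paper is arranged as follows. Section 1 recalls $AID$. Section 2 derives a recursion principle and counting from the axioms. Section 3 uses counting to parse formulae. Section 4, the heart of the paper, defines truth, and section 5 deduces soundness.

# 1 The theory $AID$

In this section we recall the axioms and fix conventions.

The base language $L_{BA}$ has $\le,0,1,+,\lfloor x/2\rfloor,|x|,x\#y,x\cdot2^{|y|},x\dot-y$ and the part function $x[i,j)$. We write $\|x\|$ for the length of $|x|$. A *linear form* $\ell\|\bar x\|$ is a term $\sum c_i\|x_i\|+d$ with numerals $c_i,d$. A binary word is coded by prefixing the digit 1. We write $\varepsilon$ for the empty word, $lh(p)$ for the length of a word, $p0,p1$ for its one-letter extensions and $p*r$ for concatenation.

Let $\ell$ be a linear form, $B,\bar D$ sharply bounded formulae of $L_{BA}$, and $I$ a boolean formula. For each such choice $AID$ has a predicate $A$ with the axioms

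**(A.0)** $A(\bar x,p)\to 0\ne|p|\le\ell\|\bar x\|$,

**(A.1)** $0\ne|p|=\ell\|\bar x\|\to[A(\bar x,p)\leftrightarrow B(\bar x,p)]$,

**(A.2)** $0\ne|p|<\ell\|\bar x\|\to[A(\bar x,p)\leftrightarrow I(\bar D(\bar x,p),A(\bar x,p0),A(\bar x,p1))]$.

$\Sigma_0^b$ denotes the sharply bounded formulae of the expanded language. The remaining axioms are $BASIC$, bit extensionality and $\Sigma_0^b$-$LIND$.

We argue in $AID$ and usually suppress the parameters $\bar x$. A number is *small* if it is bounded by a polynomial in $|\bar x|$, and *logarithmic* if it is bounded by a linear form. Quantifiers over small numbers are sharply bounded. Thus $LIND$ gives induction and the least number principle for $\Sigma_0^b$-formulae on small numbers. Every induction below is of this kind.

A predicate is *definable* if it is given by a $\Sigma_0^b$-formula. A function is *definable* if it is provably total, with small values and a definable graph. Such functions can be used freely in $\Sigma_0^b$-formulae. "Definable in $L_{BA}$" means that no predicate $A$ occurs.

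As in [1], we take for granted the elementary laws of the base language for bits, words, and sums and products of small numbers. In particular $2^k$ is small for logarithmic $k$. By induction on its length, any definable word of logarithmic length over a fixed alphabet has a small code.

# 2 Recursion and counting in $AID$

In this section we prove one recursion principle, which serves both for counting and for truth. The methods are standard. Lemma 2.1 is a case of Arai's iterated inductive definitions. Lemma 2.2 uses the guess-and-challenge simulation of circuits, *cf.* [15]. Lemma 2.3 uses carry-save addition as in [3] and [1], and a division into blocks as in [13].

**Lemma 2.1** *Let $m$ be logarithmic, and let each binary word $p$ with $lh(p)<m$ carry a gate $g_p\in\{\wedge,\vee\}$, where $m$ and $g_p$ are definable in $L_{BA}$. For every $\Sigma_0^b$-formula $C$ there is a definable $V$ with*
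$$V(p)\leftrightarrow C(p)\quad(lh(p)=m),\qquad V(p)\leftrightarrow g_p(V(p0),V(p1))\quad(lh(p)<m).$$

**Proof.** A *circuit* assigns to every binary word $p$ one of the sixteen binary boolean functions $g_p$, definably in $L_{BA}$, so that $g_p$ is a constant function for all words beyond some logarithmic length. The equations
$$V(p)\leftrightarrow g_p(V(p0),V(p1))$$
of a circuit have a definable solution. Indeed, use (A.1) and (A.2) up to that length, with $\bar D$ the truth table of $g_p$, and use the constants for longer words. Any two definable solutions agree, by downward induction on length. Hence if a copy of one circuit is placed at a word $p$ of another, the value at $p$ is the root value of the first circuit.

Call a formula *represented* if it is provably equivalent to the root value of a circuit. If $C$ is represented, place a copy of the circuit for $C(p)$ at each $p$ of length $m$, under the given gates. The result is a circuit whose solution is the required $V$. In particular $V(\varepsilon)$ is represented.

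It remains to see that every $\Sigma_0^b$-formula is represented. We follow its construction.

- An atomic formula of $L_{BA}$ needs only constant gates.
- For $A(\bar x,p)$ with $p\neq0$, give the word $r$ the gate $I(\bar D(\bar x,p*r),\cdot,\cdot)$, the constant $B(\bar x,p*r)$ or the constant false, according as $|p*r|$ is less than, equal to or greater than $\ell\|\bar x\|$. Then $r\mapsto A(\bar x,p*r)$ solves the equations. For $p=0$ make every gate false.
- Substituting terms for parameters preserves circuits, since $\|t(\bar x)\|$ is logarithmic.
- A connective needs one new gate at the root.
- For $\exists y\le|t|\,C(y)$ use the preceding paragraph with $m=\|t\|$ and all gates $\vee$. The leaf $p$ says that the number $y=p[0,m)$ satisfies $y\le|t|\wedge C(y)$. By induction a word gets the value true iff some leaf extending it does. The universal quantifier is dual. □

Fix a finite set $S$, a constant $c$, a logarithmic term $K$ and a definable set of small numbers, called *addresses*. Consider a recursion
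$$F(0,a)=G(a),\qquad F(k+1,a)=H\bigl(k,a,(F(k,s_i(k,a)))_{i<c}\bigr)\quad(k<K).\tag{1}$$
Here $G,H$ are definable functions with values in $S$, and the $s_i$ are definable functions whose values are addresses.

**Definition 2.1** The recursion (1) is *traceable* if the address reached by a sequence of calls is definable. That is, there is a definable $e(k,a,w)$, for words $w$ over $\{0,\dots,c-1\}$ with $lh(w)\le k\le K$, such that
$$e(k,a,\varepsilon)=a,\qquad e(k,a,wi)=s_i(k-lh(w)-1,\;e(k,a,w)).$$

**Lemma 2.2** *A traceable recursion has a definable solution $F$.*

**Proof.** By adding unused values and repeating calls, assume that $c$ and the size of $S$ are powers of 2. Given $k$, $a$ and $\sigma\in S$, form a binary tree whose branches consist of $k$ *rounds*. A round is a block of bits of fixed length. It spells a tuple $t\in S^c$, chosen at $\vee$-gates, and then an index $i<c$, chosen at $\wedge$-gates.

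Each sequence of rounds has a *claim*. The empty sequence has the claim $(k,a,\sigma)$. A round $(t,i)$ changes a claim $(j+1,a',\tau)$ into $(j,s_i(j,a'),t_i)$, and it is *legal* if $H(j,a',t)=\tau$. Claims are definable by means of $e$. Declare a leaf true if all its rounds are legal and its claim $(0,a',\tau)$ has $G(a')=\tau$. Apply Lemma 2.1, and let $\Phi(k,a,\sigma)$ be the root value.

By downward induction, a sequence containing an illegal round is false. So a legal sequence with claim $(j+1,a',\tau)$ is true iff, for some $t$ with $H(j,a',t)=\tau$, its extensions by $(t,i)$ are true for all $i<c$. By induction on $j$, the value of a legal sequence depends only on its claim $(j,a',\tau)$, whichever of the trees it belongs to. That value is therefore $\Phi(j,a',\tau)$. Hence
$$\Phi(0,a,\sigma)\leftrightarrow G(a)=\sigma,\qquad
\Phi(k+1,a,\sigma)\leftrightarrow\bigvee_{t:\,H(k,a,t)=\sigma}\ \bigwedge_{i<c}\Phi(k,s_i(k,a),t_i).$$
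By induction on $k$, for every $a$ exactly one $\sigma$ satisfies $\Phi(k,a,\sigma)$. Let $F(k,a)$ be this $\sigma$. □

**Lemma 2.3** (Counting) *For a $\Sigma_0^b$-formula $\varphi$ and small $n$ there is a definable $C$ with $C(0)=0$ and $C(y+1)=C(y)+[\varphi(y)]$ for $y<n$. Here $[\cdot]\in\{0,1\}$ is the truth value.*

**Proof.** We may take $n$ to be a positive term. Put $K=|n|$.

First we count the ones in a binary word of length at most $K$. Put $r=2^{\lceil|K|/2\rceil}$, so that $|K|\le r$ and $K<r^2\le4K$. A list of $r+1$ numbers $\le K$ fits into $r(r+1)\le8K$ bits, and so has a small code. Thus a sum of $r$ definable terms with partial sums $\le K$ can be defined by quantifying over the list of partial sums. Do this within each block of $r$ letters, and then over the blocks.

Now fix $y\le n$. For $m<2^K$ and $\lambda\le K$ define digits in base 4 by
$$d(0,m,\lambda)=[\lambda=0\wedge m<y\wedge\varphi(m)],\qquad d(k+1,m,\lambda)=(z_\lambda\bmod4)+\lfloor z_{\lambda-1}/4\rfloor.$$
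Here $z_{-1}=0$ and $z_\lambda=d(k,2m,\lambda)+d(k,2m+1,\lambda)$, with $2m$ and $2m+1$ taken modulo $2^K$. The digits stay in $\{0,\dots,5\}$, because $3+\lfloor10/4\rfloor=5$. A call appends a bit to $m$ and replaces $\lambda$ by $\lambda$ or $\lambda\dot-1$. By the previous paragraph the recursion is traceable, so $d$ is definable.

The sum $\sum_{\lambda\le\mu}d(k,m,\lambda)4^\lambda$ is definable as $P+4Q$, where $P$ and $Q$ have the ordinary base 4 digits $d\bmod4$ and $\lfloor d/4\rfloor$. Write $N_y(k,m)$ for this sum when $\mu=K$. Induction on $\mu$ gives
$$\sum_{\lambda\le\mu}d(k+1,m,\lambda)4^\lambda+\lfloor z_\mu/4\rfloor4^{\mu+1}=\sum_{\lambda\le\mu}d(k,2m,\lambda)4^\lambda+\sum_{\lambda\le\mu}d(k,2m+1,\lambda)4^\lambda.$$
Induction on $k$ gives $d(k,m,\lambda)=0$ for $\lambda>k$. So for $k<K$ we have $z_K=0$ and
$$N_y(k+1,m)=N_y(k,2m)+N_y(k,2m+1).$$
A further induction on $k$ shows, for $m<2^{K-k}$ and $y<n$, that $N_0(k,m)=0$ and
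$$N_{y+1}(k,m)=N_y(k,m)+[\varphi(y)\wedge\lfloor y/2^k\rfloor=m].$$
Take $C(y)=N_y(K,0)$. □

# 3 Subformulae

In this section we recall the usual parsing of formulae by counting.

Formulae are words over a fixed finite alphabet, with unary and binary connectives. An *atom* is a constant $\top,\bot$ or a variable. A variable is the letter $p$ together with the maximal string of binary digits following it. Occurrences of subformulae will be called *nodes*. A node is a nonempty interval $[i,j)$ of positions, and so has a small code. We need only two properties.

**(N.1)** Any two nodes are nested or disjoint.

**(N.2)** A node is an atom, or has a main connective and one or two *children*, its operands. The children are disjoint proper subnodes, and every proper subnode lies in a child.

*Infix notation.* Let $h(i)$ be the number of left parentheses minus the number of right parentheses before position $i$. It is definable by Lemma 2.3. A node is an atom, or an interval $[i,j)$ with $j\ge i+2$ and $h(i)=h(j)<h(t)$ for $i<t<j$. A word is a formula if it is itself a node and each of its nonatomic nodes reads $(\circ u_1)$ or $(u_1\circ u_2)$, with nodes $u_i$ and a connective $\circ$ of the right arity.

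Atoms are pairwise disjoint and contain no parentheses. If nonatomic nodes $[i,j)$ and $[i',j')$ had $i<i'<j<j'$, we would get $h(i)<h(i')<h(j)=h(i)$. This proves (N.1). A node is determined by its first position. So children are unique, and a proper subnode begins within a child. By (N.1) it lies in that child. This proves (N.2).

*Postfix notation.* Consider a concatenation of atoms and connectives, and use only the boundaries between them (and the two ends) as positions. Let $h(i)$ be the number of atoms minus the number of binary connectives before $i$. A node is an interval $[i,j)$ with $h(j)=h(i)+1$ and $h(t)>h(i)$ for $i<t\le j$. The word is a formula if it is itself a node.

Crossing nodes would give $h(i)<h(i')<h(j)=h(i)+1$, so (N.1) holds. A node is determined by its right end. Hence a node ending in an atom is that atom. If $[i,j)$ ends in a unary connective, its child is $[i,j-1)$. If it ends in a binary one, its children are $[i,t)$ and $[t,j-1)$, for the last $t<j-1$ with $h(t)=h(i)+1$. A proper subnode ends within a child, and by (N.1) lies in it. This proves (N.2).

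In both notations the subnodes and children of a node depend only on the word it spells. By the nodes of a list of formulae, separated by commas, we mean the nodes of its members. They too satisfy (N.1) and (N.2).

# 4 A truth definition

In this section we evaluate all nodes of a formula, or list of formulae, $x$.

An *assignment* $\alpha$ is a word listing the true variables. For an atom $u$, let $\alpha(u)\in\{0,1\}$ be its value. Any other definable way of reading a value from the name of a variable would do equally well.

For a nonatomic node $u$, let $f_u$ be the boolean function of its main connective and $\bar u$ the tuple of its children. Functions are applied to $\bar u$ componentwise. Let $sz(u)$ be the number of letters in $u$, and put $K=2\|x\|$.

**Definition 4.1** For $k\le K$ put
$$q_k(u)=\lfloor sz(u)^2/2^k\rfloor.$$
A node $u$ is *open at $k$* if it has a child $y$ with $q_k(y)=q_k(u)$. Let $\beta_k(u)$ be the shortest node $v\subseteq u$ with $q_k(v)=q_k(u)$, the leftmost one in case of a tie.

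The function $q_k$ is monotone under inclusion, and $q_{k+1}=\lfloor q_k/2\rfloor$. With (N.2) this gives the following facts at once.

- No node is open at 0, and a node open at $k$ is open at all later stages.
- A nonatomic node with $q_k(u)=0$ is open at $k$. In particular all nonatomic nodes are open at $K$.
- $\beta_k(u)$ is not open at $k$. If $u$ is not open at $k$, then $\beta_k(u)=u$.

The square is needed only for the next lemma.

**Lemma 4.1** *Let $u$ be open at $k+1$, and let $y$ be a child of $u$ with $q_k(y)>0$.*

1. *If $u$ is open at $k$, then $\beta_k(y)=\beta_k(u)$.*
2. *If $u$ is not open at $k$, then $\beta_k(y)$ is not open at $k+1$.*

**Proof.** Let $h$ be a longest child of $u$, so that $q_{k+1}(h)=q_{k+1}(u)$. If there is another child $z$, then
$$3\,sz(z)^2\le(sz(h)+sz(z))^2-sz(h)^2\le sz(u)^2-sz(h)^2<2^{k+1},$$
and so $q_k(z)=0$. Hence $y=h$.

1. Here $q_k(y)=q_k(u)>0$. Every proper subnode of $u$ with this value of $q_k$ lies in $y$, since it cannot lie in $z$.

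2. Here $q_k(y)<q_k(u)$ but $q_{k+1}(y)=q_{k+1}(u)$, so $q_k(y)$ is even. The node $\beta_k(y)$ has this same even value of $q_k$. Any child of it has a smaller $q_k$, and therefore a smaller $q_{k+1}$. □

**Definition 4.2** For $b\in\{0,1\}$, let $E_0(u,b)$ be $\alpha(u)$ if $u$ is an atom, and $b$ otherwise. For $k<K$, with $v=\beta_k(u)$, let
$$E_{k+1}(u,b)=E_k(u,b^*),\qquad b^*=\begin{cases}f_v(E_k(\bar v,b))&\text{if $v$ is open at $k+1$,}\\ b&\text{otherwise.}\end{cases}\tag{2}$$

**Lemma 4.2** *There is a definable function $E_k(u,b)$ of $x,\alpha,k,u,b$ which provably satisfies Definition 4.2.*

We postpone its proof, and first show what $E$ computes.

**Lemma 4.3** *For all $k\le K$, all nodes $u$ and both bits $b$,*
$$E_k(u,b)=\begin{cases}\alpha(u)&\text{if $u$ is an atom,}\\ f_u(E_k(\bar u,b))&\text{if $u$ is open at $k$,}\\ b&\text{otherwise.}\end{cases}$$

**Proof** by induction on $k$. For $k=0$ this is the definition. Assume it for $k$.

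If $q_k(y)=0$, every subnode of $y$ is an atom or is open at $k$. By induction on length, $E_k(y,b)$ then does not depend on $b$. So (2) gives
$$q_k(y)=0\ \to\ E_{k+1}(y,b)=E_k(y,b')\quad\text{for all }b,b'.\tag{3}$$

Fix $u$ and $b$, and let $b^*$ be as in (2).

**Case 1.** $u$ is not open at $k+1$. This includes the atoms. Then $\beta_k(u)=u$ and $b^*=b$. So $E_{k+1}(u,b)=E_k(u,b)$, which is $\alpha(u)$ or $b$ as required.

**Case 2.** $u$ is open at $k+1$ but not at $k$. Each child $y$ has $E_{k+1}(y,b)=E_k(y,b)$, by (3) or by Lemma 4.1.2. As $\beta_k(u)=u$,
$$E_{k+1}(u,b)=E_k(u,b^*)=b^*=f_u(E_k(\bar u,b))=f_u(E_{k+1}(\bar u,b)).$$

**Case 3.** $u$ is open at $k$. Each child $y$ has $E_{k+1}(y,b)=E_k(y,b^*)$, by (3) or by Lemma 4.1.1. So
$$E_{k+1}(u,b)=E_k(u,b^*)=f_u(E_k(\bar u,b^*))=f_u(E_{k+1}(\bar u,b)).\qquad\square$$

**Proof** of Lemma 4.2. Definition 4.2 has the form (1). The addresses are the nodes, $S$ consists of the four maps $\{0,1\}\to\{0,1\}$, and $c=3$. For $i=1,2$, let $s_i(k,y)$ be the $i$-th child of $\beta_k(y)$, provided that $\beta_k(y)$ is open at $k+1$ and has such a child. In all other cases, and for $i=0$, let $s_i(k,y)=y$.

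By Lemma 2.2 it suffices to show that this recursion is traceable. The point is that a sequence of calls can be reconstructed from its first and last nodes. We begin with a single call $y'=s_i(k,y)$:
$$y'\subseteq y,\text{ and every node $z$ with $y'\subsetneq z\subseteq y$ is open at $k+1$.}\tag{4}$$
This is vacuous for $y'=y$. Otherwise $y'$ is a child of $v=\beta_k(y)$, and $z\supseteq v$ by (N.1) and (N.2). The node $v$ is open at $k+1$ by the definition of $s_i$. A larger $z$ has a child containing $v$. As $q_k(v)=q_k(y)$, this child shows that $z$ is open already at $k$. This proves (4).

Now fix a starting stage $k$ and node $u$. The nodes containing a given node $y\subseteq u$ form a chain. For $h\le k$, let $\tau_h(y)$ be the longest node $z$ with $y\subseteq z\subseteq u$ such that all nodes $z'$ with $y\subsetneq z'\subseteq z$ are open at $h$. Call $y$ an *end* of the word $w=i_{k-1}\cdots i_j$ if
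$$\tau_k(y)=u,\qquad\tau_h(y)=s_{i_h}(h,\tau_{h+1}(y))\ \text{ for }j\le h<k,\qquad\tau_j(y)=y.$$
This is a $\Sigma_0^b$ condition. A word has at most one end, since by downward induction on $h$ two ends have the same $\tau_h$. The empty word has the end $u$.

Suppose that $y$ is the end of $w$ and $j>0$. We show that $y'=s_i(j-1,y)$ is the end of $wi$. By (4), $\tau_h(y')=\tau_h(y)$ for $j\le h\le k$. So it remains to check that $\tau_{j-1}(y')=y'$.

- If $y'=y$, this follows from $\tau_{j-1}(y)\subseteq\tau_j(y)=y$.
- Otherwise the next node above $y'$ is $\beta_{j-1}(y)$, which is not open at $j-1$.

By induction every word $w$ of length at most $k$ has an end. Taking it as $e(k,u,w)$ satisfies Definition 2.1. □

Put $Val(x,\alpha,u)=E_K(u,0)$. All nonatomic nodes are open at $K$, so the case $k=K$ of Lemma 4.3 reads as follows.

**Theorem 4.1** (Tarski's conditions) *$Val$ is $\Sigma_0^b$-definable in $AID$, and $AID$ proves, for every node $u$ of a formula or list of formulae $x$,*
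$$Val(x,\alpha,u)=\begin{cases}\alpha(u)&\text{if $u$ is an atom,}\\ f_u(Val(x,\alpha,\bar u))&\text{otherwise.}\end{cases}$$

# 5 Soundness of Frege systems

In this section we deduce the reflection principles.

For a formula $x$, let $TRUE(x,\alpha)$ be the $\Sigma_0^b$-formula saying that the whole of $x$, as a node, has value 1. A Frege system $\mathcal F$ has finitely many sound schematic rules $\varphi_1,\dots,\varphi_r\,/\,\varphi_0$, the axioms being those with $r=0$. A proof is a list of formulae, each of which follows from earlier ones by a substitution instance of a rule. $RFN(\mathcal F)$ is the statement
$$\forall\pi\,\forall x\,\forall\alpha\,[\pi\text{ is an $\mathcal F$-proof of }x\ \to\ TRUE(x,\alpha)].$$

The system $PLOF\text{-}\mathcal F$ is $\mathcal F$ written in postfix notation with longer operands first. Where operands have to be exchanged, the connective is replaced by its converse.

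**Theorem 5.1** (Arai [1]) *For every Frege system $\mathcal F$,*

1. $AID\vdash RFN(\mathcal F)$, *in infix or in postfix notation;*
2. $AID\vdash RFN(PLOF\text{-}\mathcal F)$.

**Proof.** 1. Fix $\pi$, $x$ and $\alpha$. Any two nodes of $\pi$ or $x$ which spell the same word have the same value. This follows from Theorem 4.1 by induction on their length.

Consider an inference in $\pi$, with premises $\varphi_1(\bar\psi),\dots,\varphi_r(\bar\psi)$ and conclusion $\varphi_0(\bar\psi)$. All occurrences of a substituted formula $\psi_j$ have one value $b_j$. The schemata have fixed size, so a fixed number of applications of Theorem 4.1 shows that the line $\varphi_i(\bar\psi)$ has the value $\varphi_i(\bar b)$. The soundness of the rule is a fixed finite truth table. Hence the conclusion has value 1 if the premises do.

By $\Sigma_0^b$-$LIND$ on $j$, every line of $\pi$ ending by position $j$ has value 1. In particular the last line does. It spells the same word as $x$, so $TRUE(x,\alpha)$ holds.

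2. Each inference of $PLOF\text{-}\mathcal F$ is a postfix instance of a rule obtained from a rule of $\mathcal F$ by exchanging the operands of some connectives and replacing these by their converses. There are finitely many such rules, and they are sound. So the proof of part 1 applies. □

**Remark.** The theorem does not depend on our choice of truth definition. By induction on the length of nodes, any two $\Sigma_0^b$ truth definitions which provably satisfy Tarski's conditions are provably equivalent. Thus Theorem 5.1 is the same statement as Theorem 4.1 of [1].
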